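\documentclass[aps,pra,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}
\title{Vortex Dynamics in an Annular Bose-Einstein Condensate\\ to Third Order in the Healing Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive from the Gross-Pitaevskii equation the energy and equations of motion of any number of singly quantised vortices in a hard-wall annulus carrying a persistent current. The expansion is complete through third order in the healing length and has no adjustable cutoff. It includes the compressibility of the bulk, the vortex cores and the curved healing layers at the walls. We obtain the precession rate of a vortex, and of a ring of vortices, as explicit convergent series. For one vortex in a disc or a channel the rates are elementary functions. The known incompressible theory is the zeroth order of the expansion.
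\end{abstract}
\maketitle

\section{Introduction}

Ring-shaped Bose-Einstein condensates support quantised persistent currents, whose decay involves vortices crossing the ring~\cite{Ryu,Moulder}. In flat optical traps, vortices can now be placed individually~\cite{Kwon}, and circular vortex arrays have been followed in an annulus~\cite{Hernandez}. Such experiments are usually compared with point vortices in an incompressible fluid.

That model is completely solved in the annulus. Fetter expressed its energy through theta functions~\cite{Fetter67}. Toikka and Suominen summed the images to obtain the energy of an arbitrary configuration and the precession rate of one vortex, to logarithmic accuracy~\cite{TS}. They left the compressible problem open. Later work treated the dynamics with quantised circulation around the hole~\cite{Guenther}, as well as necklaces and filled cores~\cite{Caldara}, again in an incompressible background.

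A real condensate has a finite healing length $\xi$. Its density vanishes at the walls and in the cores, and it responds to pressure everywhere else. These effects have been studied separately. Mason, Berloff and Fetter showed that, to first order, a straight hard wall acts as an ideal wall displaced by $\sqrt2\,\xi$~\cite{MBF}. A correction for the boundary thickness is also needed to match simulations in a disc~\cite{Cawte}. In the unbounded plane, Lucas and Sur\'owka derived a second-order vortex action with a core cutoff~\cite{LS}. For classical gases, corrections of the same order are known for vortex pairs, vortex streets and general planar configurations~\cite{Leppington,CK,LCH}. Toikka and Brand treated one vortex in a compressible channel at second order, with ideal walls, an excised core and a partly numerical velocity~\cite{TB}.

Here we treat walls, cores and compressibility together, for any number of vortices, through order $\xi^3$. To our knowledge, even the complete second-order theory has not been given for a condensate with hard walls. We use matched asymptotic expansions~\cite{Neu,RP}, applied to the action. As is usual with this method, remainders are estimated by power counting, and we do not claim rigorous error bounds.

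Section~\ref{sec:energy} gives the Lagrangian and the energy. Section~\ref{sec:prec} gives the precession rates, and Sec.~\ref{sec:sound} discusses phonon emission. The derivations are in the Appendices.

\section{Vortices in a compressible annulus}

\subsection{Free energy}\label{sec:energy}

We set $\hbar$ and the atomic mass to one. The unit of density is the bulk density of the same cloud without vortices or current. The Gross-Pitaevskii equation is then
\begin{equation}\label{eq:GP}
\rmi\partial_t\psi=-\tfrac12\nabla^2\psi+\ell^{-2}(|\psi|^2-1)\psi,
\qquad \psi=0\ \text{ at } r=a,b .
\end{equation}
Here $\ell=\sqrt2\,\xi$, and the speed of sound is $1/\ell$. There are $N$ vortices with charges $\kappa_j=\pm1$ at $z_j=\rho_j\rme^{\rmi\phi_j}$, and the phase winds $m$ times around the inner wall. We let $\ell\to0$ at fixed geometry, positions and charges, and consider motion without freely propagating sound. Order symbols may include powers of $\ln\ell$.

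The result has three ingredients. The first is an effective annulus $r_-<r<r_+$, of area $S$, with
\begin{equation}\label{eq:radii}
r_+^2=b^2-2b\ell+\frac{4\ln2-1}{3}\ell^2+\frac{5\ell^3}{72b},\qquad
r_-^2=a^2+2a\ell+\frac{4\ln2-1}{3}\ell^2-\frac{5\ell^3}{72a}.
\end{equation}

The second is the incompressible flow in this annulus. Its phase is $\theta_0=\mathrm{Im}\,W$, where $z=r\rme^{\rmi\varphi}$ and (Appendix~\ref{app:flow})
\begin{gather}
W=m\ln z+\sum_j\kappa_j\ln(z-z_j)+\sum_{k\ge1}\frac{F_k^+z^k-F^-_{-k}z^{-k}}{k},\label{eq:W}\\
F_k^\pm=\frac{\bar J_{-k}-r_\mp^{2k}J_k}{r_+^{2k}-r_-^{2k}}\quad(k\neq0),\qquad
J_k=\sum_j\kappa_jz_j^{-k}.\label{eq:Fk}
\end{gather}
The pressure of this flow is $p=-\partial_t\theta_0-\frac12|\nabla\theta_0|^2$.

The third is the core size. The energy of an isolated vortex within a large radius $\delta$ is $\pi\ln(\delta/\epsilon_0)$, with $\epsilon_0\simeq\xi/1.464$~\cite{GP}. We also need $\epsilon_1=\rme^{-1/2}\epsilon_0$. If discs of radius $\delta\to0$ around the vortices are removed from the effective annulus, each area integral below behaves as $c_2\delta^{-2}+c_1\ln\delta+c_0$. We write $\int_{[\epsilon]}$ for its finite part $c_1\ln\epsilon+c_0$, and define
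\begin{equation}\label{eq:defs}
E_0=\frac12\int_{[\epsilon_0]}|\nabla\theta_0|^2,\qquad
p_{\rm av}=\frac1S\int_{[\epsilon_1]}p,\qquad P=p-p_{\rm av}.
\end{equation}

Our main result, derived in Appendix~\ref{app:L}, is that at fixed atom number the zeros of $\psi$ move according to the Lagrangian
\begin{align}
L&=-\pi\sum_j\kappa_j\rho_j^2\dot\phi_j-E_0+\delta L+\Ord(\ell^4),\label{eq:L}\\
\delta L&=\frac{\ell^2}{2}\int_{[\epsilon_1]}P^2
+\Big(\ln2-\frac12\Big)\ell^2\oint Kv^2\,\rmd s
+\ell^3\oint\Big[\frac{P^2}{4}+\frac{(\partial_sv)^2}{6}+CK^2v^2\Big]\rmd s,\label{eq:dL}\\
C&=\frac{13}{24}+\frac{\pi^2}{18}-\frac43\ln2\simeq0.166 .\label{eq:C}
\end{align}
The line integrals run over both circles $r=r_\pm$, with arc length $s$, signed curvature $K=\pm1/r_\pm$ and tangential velocity $v=\partial_s\theta_0$. The correction $\delta L$ is to be treated as a perturbation.

All these integrals can be done for an arbitrary configuration. In particular,
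\begin{equation}\label{eq:E0}
\begin{split}
\frac{E_0}{\pi}={}&(m+J_0)^2\ln r_+-m^2\ln r_--2m\sum_j\kappa_j\ln\rho_j
-\sum_{j,l}\kappa_j\kappa_l\ln|z_j-z_l|\\
&-\re\sum_{k\ge1}\frac{F_k^+J_{-k}-F_{-k}^-J_k}{k},
\end{split}
\end{equation}
where $|z_j-z_j|$ stands for $\epsilon_0$. The area integral in Eq.~\eqref{eq:dL} is given by Eqs.~\eqref{eq:lemma} and~\eqref{eq:p2}. The flow of Ref.~\cite{TS} is recovered at $\ell=0$ if $m$ is replaced by the real number that minimises $E_0$. That choice makes the stream function equal on the two walls. A single-valued $\psi$ requires integer $m$~\cite{Fetter67,Guenther}.

The dynamics can be put in Hamiltonian form. Define the point-vortex velocities by $\rmi\pi\kappa_jV_j=\partial E_0/\partial\bar z_j$, and let $\Pi_j=\partial\,\delta L/\partial\dot{\bar z}_j$ at $\dot z=V$. Then
\[
\delta L(z,\dot z)=\delta L(z,V)+2\,\re\sum_j\bar\Pi_j(\dot z_j-V_j)+\Ord(\ell^2|\dot z-V|^2).
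\]
Since $\dot z-V=\Ord(\ell^2)$, the last term affects the equations of motion only at $\Ord(\ell^4)$. The middle term is, up to a total derivative, the change of the first two terms of Eq.~\eqref{eq:L} under the shift $z_j\to Z_j=z_j+\rmi\kappa_j\Pi_j/\pi$. Hence
\begin{equation}\label{eq:H}
\rmi\pi\kappa_j\dot Z_j=\frac{\partial E}{\partial\bar Z_j},\qquad
E=E_0(Z)-\delta L\big(Z,V(Z)\big)+\Ord(\ell^4).
\end{equation}
Here $E$ is the energy above the ground state with the same atom number.

The bulk correction to $E$ is thus $-\ell^2S/2$ times the regularised spatial variance of the pressure. A squared Bernoulli term also appears in the planar action of Ref.~\cite{LS}, but without the singular pressure $-1/(2|z-z_j|^2)$ of each vortex. The product of that singular term with the ambient pressure depends on the configuration. It produces corrections of order $\ell^2\ln\ell$ in the motion, which are absent from Ref.~\cite{LS}.

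\subsection{Vortex precession}\label{sec:prec}

Consider $N$ positive vortices equally spaced on a circle of radius $\rho$ and rotating at the rate $\omega$. A single vortex is the case $N=1$. By symmetry, the only nontrivial equation of motion is $\partial_\rho L=0$, which gives
\begin{equation}\label{eq:omega}
\omega=\frac{\gamma}{\rho^2}+\frac{1}{2\pi N\rho}\,
\frac{\partial\,\delta L(\rho,\omega)}{\partial\rho}\bigg|_{\omega=\gamma/\rho^2}+\Ord(\ell^4).
\end{equation}
In this subsection $k$ runs over the integer multiples of $N$, and $X_\pm=r_\pm^2/\rho^2$. The leading term has the known point-vortex form~\cite{Guenther,Caldara}, with
\begin{equation}\label{eq:gamma}
\gamma=m+\frac{N-1}{2}+N\sum_{k>0}\frac{1-(X_+X_-)^k}{X_+^k-X_-^k}.
\end{equation}

To state the correction, we use the Laurent coefficients of $F=zW'$ and $T=F^2$ in the variable $z/z_1$ near the two walls:
\begin{equation}\label{eq:FT}
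F_k^\pm=N\frac{1-X_\mp^k}{X_+^k-X_-^k},\qquad
T_k^\pm=N\frac{2\gamma+1+k-(2\gamma+1-k)X_\mp^k}{X_+^k-X_-^k}\qquad(k\ne0).
\end{equation}
The zero modes are $F_0^-=m$, $F_0^+=m+N$ and $T_0^\pm=\sum_k(F_k^\pm)^2X_\pm^k$. Let $\lambda_n(X)=X^n/n$ for $n\neq0$, and $\lambda_0(X)=\ln X$. For $G=F$ or $T$, put
\[
\Sigma_n[G]=\sum_k\big[(G_k^+)^2\lambda_{k+n}(X_+)-(G_k^-)^2\lambda_{k+n}(X_-)\big],\qquad
\Xi_n[G]=\sum_{k\ne-n}\frac{G_k^{\,\mathrm{sgn}(k+n)}}{k+n}.
\]
Finally, let
\[
h=\ln\frac{\rho}{N\epsilon_1}-\Xi_0[F],\qquad
\Lambda=\ln\frac{\rho}{\epsilon_1}-\sum_{l=1}^{N-1}\cos\frac{2\pi l}{N}\,\ln\Big(2\sin\frac{\pi l}{N}\Big).
\]
Then (Appendix~\ref{app:rates})
\begin{equation}\label{eq:dLring}
\begin{split}
\delta L={}&\frac{\ell^2}{2}\Big(\omega^2I_2-\omega I_3+\frac{I_4}{4}-Sp_{\rm av}^2\Big)
+\pi(2\ln2-1)\ell^2\Big(\frac{T_0^+}{r_+^2}-\frac{T_0^-}{r_-^2}\Big)\\
&+2\pi\ell^3\sum_\pm\bigg\{\frac{CT_0^\pm}{r_\pm^3}
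+\sum_kX_\pm^k\bigg[\frac{r_\pm}{4}\Big(\omega F_k^\pm-\frac{T_k^\pm}{2r_\pm^2}-p_{\rm av}\delta_{k0}\Big)^2
+\frac{k^2(F_k^\pm)^2}{6r_\pm^3}\bigg]\bigg\},
\end{split}
\end{equation}
where $Sp_{\rm av}=\pi\omega[(m+N)r_+^2-mr_-^2-N\rho^2]-I_1/2$ and
\begin{equation}\label{eq:I}
\begin{split}
I_1&=\pi\big\{2Nh+(m+N)^2\ln X_+-m^2\ln X_-\big\},\\
I_2&=\tfrac12\pi\rho^2\big\{2N(\Lambda-\gamma-1-\Xi_1[F])+\Sigma_1[F]+X_+T_0^+-X_-T_0^-\big\},\\
I_3&=\pi\big\{2N(2\gamma+1)h-N\gamma+(m+N)T_0^+\ln X_+-mT_0^-\ln X_-\big\},\\
I_4&=\pi\rho^{-2}\big\{8N\gamma^2\Lambda+2N\gamma(N-1-2\,\Xi_{-1}[T])+\Sigma_{-1}[T]-2\delta_{N1}T_1^-\big\}.
\end{split}
\end{equation}
All the series converge geometrically. In the following limits they can be summed.

\emph{Disc.} For one vortex in a trap without a hole, let $x=\rho^2/r_+^2$ and $w=1/(1-x)$. Then $h=\ln[r_+(1-x)/\epsilon_1]$, and
\begin{equation}\label{eq:disc}
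\begin{split}
\omega r_+^2=w&+\frac{\ell^2}{r_+^2}\bigg[w^2\Big(4\ln2-\frac54-\frac h2\Big)
+w\,\frac{x+(1+x)\ln(1-x)}{4x^2}\bigg]\\
&+\frac{\ell^3}{r_+^3}\,w^2\Big(\frac{13}{2}w^2-\frac{17}{2}w+\frac{19}{6}+4C-h\Big)+\Ord(\ell^4).
\end{split}
\end{equation}

\emph{Channel.} A ring of very large radius is a channel of effective width $D=b-a-2\ell$. Let $d=r_+-\rho$, $\alpha=\pi d/D$ and $c=\cot\alpha$. The velocity of a single vortex is
\begin{equation}\label{eq:channel}
U=\frac{\pi}{D}\bigg[\frac c2\Big(1-\frac{\pi^2\ell^2}{8D^2}\Big)
+\frac{\pi^2\ell^3}{48D^3}(1+c^2)\Big(39c+\big(\tfrac\pi2-\alpha\big)(17+39c^2)\Big)\bigg]+\Ord(\ell^4).
\end{equation}

\emph{Single wall.} Equations~\eqref{eq:disc} and~\eqref{eq:channel} are evaluated independently, and they have the same limit near a wall. For a vortex at distance $y_0=d+\ell$ from the physical wall,
\begin{equation}\label{eq:wall}
U=\frac{1}{2(y_0-\ell)}\bigg[1+\frac{13}{16}\frac{\ell^3}{(y_0-\ell)^3}+\Ord(\ell^4/y_0^4)\bigg].
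\end{equation}
The prefactor is the result of Ref.~\cite{MBF}, derived there to first order. We find that it also holds at second order and first fails at third order.

\subsection{Phonon radiation}\label{sec:sound}

Reference~\cite{TS} bounds the vortex lifetime from below using the power radiated into an infinite medium~\cite{Lundh}. Equation~\eqref{eq:H} contains no such loss, because sound in the annulus has a discrete spectrum that the vortices do not reach.

To see this, consider an acoustic mode $\chi\propto\rme^{\rmi k\varphi}$ of the effective annulus. Its frequency obeys
\[
\ell^2\Omega^2=\frac{\int|\nabla\chi|^2}{\int|\chi|^2}\ge\frac{k^2}{r_+^2}.
\]
A rigidly rotating pattern drives this mode at the frequency $k\omega$. No harmonic $k\ne0$ is therefore resonant while $|\omega|r_+<1/\ell$, a condition that holds for small $\ell$. Within linear acoustics, the response is a density pattern that rotates with the vortices and absorbs no power. We do not address nonlinear stability over very long times.

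\section{Conclusions}

We have extended the theory of vortices in an annulus from the incompressible limit to third order in the healing length. The first order displaces the walls. The second adds the variance of the pressure and a wall-curvature term, and the third adds only wall terms. The only numerical input is the standard core-energy constant.

The results apply to a two-dimensional condensate at zero temperature with infinitely hard walls. The vortices must be many healing lengths from each other and from the walls. Appendices~\ref{app:L} and~\ref{app:rates} contain independent analytic checks, but we have not made a comparison with simulations. Equations~\eqref{eq:disc}--\eqref{eq:wall} are the simplest cases for such a test.

\appendix

\section{Incompressible flow and its integrals}\label{app:flow}

The function $F=zW'=\partial_\varphi\theta_0+\rmi r\partial_r\theta_0$ is real on both effective walls. Write $F=\sum_kF_k^\pm z^k$ near $r=r_\pm$. Reality and the residue theorem give
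\begin{equation}\label{eq:reflect}
F_{-k}^\pm=r_\pm^{2k}\bar F_k^\pm,\qquad
F_k^+-F_k^-=\sum_j\mathop{\rm Res}_{z_j}z^{-k-1}F=J_k .
\end{equation}
Together with $F_0^-=m$, these relations yield Eqs.~\eqref{eq:W} and~\eqref{eq:Fk}. The series in $W$ converges for $r_-^2/\min\rho_j<r<r_+^2/\max\rho_j$. For small $\ell$, the phase $\theta_0$ is therefore defined on the whole physical annulus.

All area integrals follow from one identity. Let $G$ and $H$ be meromorphic near the closed effective annulus, with poles only at the $z_j$. Let their principal parts be
\[
\frac{A_j}{(z-z_j)^2}+\frac{B_j}{z-z_j}\qquad\text{and}\qquad
\frac{A'_j}{(z-z_j)^2}+\frac{B'_j}{z-z_j},
\]
respectively. Write $G=\sum_ng_n^\pm z^{n-1}$ and $H=\sum_nh_n^\pm z^{n-1}$ near the walls. Set $g_n=g_n^+$ for $n\ge1$ and $g_n=g_n^-$ for $n\le0$, and likewise for $h_n$. Define
\[
\Gamma_n[G]=\frac1n\sum_jB_j\bar z_j^{\,n}\quad(n\ne0),\qquad
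\Gamma_0[G]=\sum_j\Big(B_j\ln\rho_j^2+\frac{A_j}{z_j}\Big).
\]
With $z_{jl}=z_j-z_l$ and $|z_{jj}|=\epsilon$, the product $\langle G,H\rangle=\int_{[\epsilon]}G\bar H$ is
\begin{equation}\label{eq:lemma}
\begin{split}
\frac{\langle G,H\rangle}{\pi}={}&\sum_n\Big\{g_n^+\bar h_n^+\lambda_n(r_+^2)-g_n^-\bar h_n^-\lambda_n(r_-^2)
-\bar h_n\Gamma_n[G]-g_n\overline{\Gamma_n[H]}\Big\}\\
&-\sum_{j,l}B_j\bar B_l'\ln|z_{jl}|^2
-\sum_{j\ne l}\Big(\frac{A_j\bar B_l'}{z_{jl}}+\frac{B_l\bar A_j'}{\bar z_{jl}}\Big).
\end{split}
\end{equation}

To prove this, split each function into the sum of its principal parts and a regular part. The principal parts contain only terms with $n\le0$ near the outer wall, and only terms with $n\ge1$ near the inner wall. The regular part of $G$ is therefore $\sum_ng_nz^{n-1}$. Since $\bar z^{\,n-1}=\partial_{\bar z}[z^{-n}\lambda_n(|z|^2)]$, Stokes' theorem gives
\[
\langle G,z^{n-1}\rangle=\pi\big\{g_n^+\lambda_n(r_+^2)-g_n^-\lambda_n(r_-^2)-\Gamma_n[G]\big\}.
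\]
This evaluates every term that contains a regular part.

For two principal parts, first integrate over a large disc $|z|<R$, using
\[
\int\frac{\rmd^2z}{(z-z_j)(\bar z-\bar z_l)}=\pi\ln\frac{R^2}{|z_{jl}|^2}+o(1).
\]
For $j\ne l$, double poles follow by differentiating in $z_j$ and $\bar z_l$. For $j=l$, their finite part vanishes as $R\to\infty$. Subtracting the regions $r<r_-$ and $r_+<r<R$ term by term completes the proof.

Taking $G=H=W'$ gives Eq.~\eqref{eq:E0}, because the wall terms with indices $n$ and $-n$ cancel by Eq.~\eqref{eq:reflect}. With $Y=-\rmi\partial_tW$, the pressure is $p=-\re Y-\frac12|W'|^2$. For any configuration, therefore,
\begin{equation}\label{eq:p2}
\begin{split}
\int_{[\epsilon_1]}P^2&=\tfrac12\langle Y,Y\rangle+\tfrac12\re\langle Y^2,1\rangle
+\re\langle YW',W'\rangle+\tfrac14\langle W'^2,W'^2\rangle-Sp_{\rm av}^2,\\
Sp_{\rm av}&=-\pi\sum_j\kappa_j(\rho_j^2-r_-^2)\dot\phi_j-E_0-\tfrac12\pi N .
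\end{split}
\end{equation}
No function here has a pole of order above two, so Eq.~\eqref{eq:lemma} applies to each term. The line integrals in Eq.~\eqref{eq:dL} are Parseval sums.

\section{Derivation of the Lagrangian}\label{app:L}

With $\psi=f\rme^{\rmi\theta}$, the Lagrangian of Eq.~\eqref{eq:GP} is
\begin{equation}\label{eq:Madelung}
\mathcal L=\int\Big[f^2p-\frac12|\nabla f|^2-\frac{(f^2-1)^2}{2\ell^2}\Big],\qquad
p=-\partial_t\theta-\frac12|\nabla\theta|^2 .
\end{equation}
It contains no time derivative of $f$ and is strictly concave in $f^2$. At given $\theta$, the amplitude is therefore eliminated by maximising.

Write $\theta=\theta_0+\theta_g(t)+\theta_1$, where $\theta_g$ is the global phase and $\theta_1$ is a single-valued correction. We first evaluate $\mathcal L$ at $\theta_1=0$, with $-\dot\theta_g$ included in $p$. We then restore $\theta_1$, and finally eliminate $\theta_g$.

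\subsection{Bulk and cores}

Away from walls and cores, $f^2=1+\ell^2p+\Ord(\ell^4)$, and the integrand is
\begin{equation}\label{eq:bulk}
p+\tfrac12\ell^2p^2+\Ord(\ell^4).
\end{equation}

Near vortex $j$, use local polar coordinates $(\varrho,\beta)$ and write $\theta=\kappa_j\beta+\vartheta$, with $\vartheta$ smooth. Let $\mathbf u_j$ be the slip velocity $\dot z_j-V_j$, viewed as a vector. Since $V_j$ is the value of $\nabla\vartheta$ at the vortex,
\begin{equation}\label{eq:pcore}
p=-\frac1{2\varrho^2}+\kappa_j\frac{\mathbf u_j\cdot\hat{\boldsymbol\beta}}{\varrho}
+p_j-\kappa_j\hat{\boldsymbol\beta}\cdot(\nabla\nabla\vartheta)\hat{\boldsymbol\varrho}+\Ord(\varrho).
\end{equation}
Here $p_j=-\partial_t\vartheta-\frac12|\nabla\vartheta|^2$ and $\nabla\nabla\vartheta$ are evaluated at $z_j$.

Expand $\ell^2p$ at fixed $\varrho/\ell$. The term of order $\ell^k$ has parity $(-1)^k$ under inversion through $z_j$. The leading maximiser is the isotropic vortex profile $f_v$. All odd orders therefore drop out of the integral over a disc $\varrho<\delta$, where $\delta$ lies between $\ell$ and the macroscopic lengths.

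At order zero the disc contributes $-\pi\ln(\delta/\epsilon_0)-\pi\ell^2/8\delta^2+\cdots$. At order two there are three terms:
\begin{itemize}
\item The strain term in Eq.~\eqref{eq:pcore} has zero angular average and does not contribute.
\item The response to the slip is proportional to $\ell^2|\mathbf u_j|^2$.
\item The ambient pressure contributes $p_j\int f_v^2$.
\end{itemize}
The last integral follows by scaling. A constant pressure changes the background density to $n=1+\ell^2p_j$, and the vortex energy to $\pi n\ln(\delta\sqrt n/\epsilon_0)$. Differentiating at $n=1$ gives
\[
\int_{\varrho<\delta}(1-f_v^2)=\pi\ell^2\Big(\ln\frac{\delta}{\epsilon_0}+\frac12\Big)+\cdots
=\pi\ell^2\ln\frac{\delta}{\epsilon_1}+\cdots .
\]

On the other hand, the finite parts of the bulk integrand over the same disc are
\[
\int_{[\epsilon_0]}p+\frac{\ell^2}{2}\int_{[\epsilon_1]}p^2
=-\pi\ln\frac{\delta}{\epsilon_0}-\frac{\pi\ell^2}{8\delta^2}+\pi\delta^2p_j
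+\pi\ell^2\Big(\frac{|\mathbf u_j|^2}{2}-p_j\Big)\ln\frac{\delta}{\epsilon_1}+\cdots .
\]
The omitted positive powers of $\delta$ are common to both calculations, since Eq.~\eqref{eq:bulk} is the far-field expansion of the core integrand. The two results thus differ only by $\Ord(\ell^2|\mathbf u_j|^2)+\Ord(\ell^4)$. As noted in Sec.~\ref{sec:energy}, a term $\ell^2|\mathbf u_j|^2$ does not affect the motion at our order. The cores are therefore accounted for by these two finite parts.

\subsection{Ground-state wall layer}

In the wall calculations we set $\ell=1$. Let $y$ be the distance from the physical wall, and let $\tau=\tanh y$. The ground state minimises the energy per unit length
\[
\sigma=\frac12\int_0^\infty\big[f'^2+(1-f^2)^2\big](1-Ky)\,\rmd y .
\]
Put $f=\tau+K\tau'g+\Ord(K^2)$, with $g(0)=0$. The first-order equation is $(\tau'^2g')'=\tau'^2$, and its admissible solution has
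\begin{equation}\label{eq:g}
g'=-\frac{2+\tau}{3(1+\tau)^2}.
\end{equation}
Hence $\sigma=\sigma_0+\sigma_1K+\sigma_2K^2+\cdots$, where
\[
\sigma_0=\int\tau'^2\rmd y=\frac23,\qquad
\sigma_1=-\int y\tau'^2\rmd y=\frac{1-4\ln2}{6},\qquad
\sigma_2=-\frac12\int\tau'^2g'^2\rmd y=-\frac5{72}.
\]
At bulk density $n$, the coefficient $\sigma_k$ scales as $n^{(3-k)/2}$. The number of missing atoms per unit length is therefore
\begin{equation}\label{eq:deficit}
\Delta=\frac{\partial\sigma}{\partial n}=1-\frac{4\ln2-1}{6}K-\frac{5}{144}K^2+\cdots .
\end{equation}
We place the effective walls so that they enclose the correct number of atoms at unit density. This means $r_+^2=b^2-2b\Delta$ with $K=1/b$, and $r_-^2=a^2+2a\Delta$ with $K=-1/a$. These are Eqs.~\eqref{eq:radii}.

From now on, let $\eta$ be the distance from the effective wall into the fluid, and $K$ the curvature of that wall. With the step function $\Theta$, define
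\[
M_k=\int[f^2-\Theta(\eta)]\,\eta^k(1-K\eta)\,\rmd\eta .
\]
By construction $M_0=0$. To the order needed, $\int y\tau'\rmd y=\ln2$ and $\int y^2\tau'\rmd y=\pi^2/12$ give
\begin{equation}\label{eq:moments}
M_1=\frac12-\ln2+K(\mu_1-M_2),\qquad M_2=2\ln2-\frac23-\frac{\pi^2}{12}.
\end{equation}
The $\Ord(K)$ displacement of the effective wall does not enter $M_1$, because the zeroth moment vanishes. The constant $\mu_1$ comes from the change $K(\tau^2)'g$ of the density:
\[
\begin{split}
\mu_1&=\int(\tau^2)'g\,(y-1)\,\rmd y=\int\big[(1-\tau)+y\tau'-\tau'\big]g'\,\rmd y\\
&=-\frac7{24}-\Big(\frac{\pi^2}{72}+\frac1{12}\Big)+\Big(\frac{\ln2}{3}+\frac16\Big).
\end{split}
\]

\subsection{Flow in the wall layer}

There are three contributions through order $\ell^3$.

\emph{Terms linear in $p$.} These are given by the integral of $p$ against the ground-state density. Their excess over the integral of $p$ in the effective annulus is $\oint(M_1\partial_\eta p+\frac12M_2\partial_\eta^2p)\,\rmd s$. On the effective wall, $\partial_\eta\theta_0=0$ and $\nabla^2\theta_0=0$ imply
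\[
\partial_\eta p=-Kv^2,\qquad
\nabla^2p=-|\nabla\nabla\theta_0|^2=-2(\partial_sv)^2-2K^2v^2 .
\]
Since $\nabla^2=\partial_\eta^2-K\partial_\eta+\partial_s^2$ there, we have $\oint\partial_\eta^2p\,\rmd s=-\oint[2(\partial_sv)^2+3K^2v^2]\,\rmd s$. The contribution is thus
\begin{equation}\label{eq:w1}
\oint\Big[\Big(\ln2-\frac12\Big)Kv^2-M_2(\partial_sv)^2-\Big(\mu_1+\frac{M_2}{2}\Big)K^2v^2\Big]\rmd s .
\end{equation}
The combination $-\mu_1-M_2/2$ equals the constant $C$ of Eq.~\eqref{eq:C}.

\emph{Terms quadratic in $p$.} In the layer these are already of order $\ell^3$, so we may take $p$ constant and the wall flat. The maximum of Eq.~\eqref{eq:Madelung} is then the integral of $p+p^2/2$ up to the physical wall, minus $\sigma_0(1+p)^{3/2}$ per unit length. The strip between the physical and effective walls gives $p^2/2$, and the wall energy gives $-p^2/4$. The net contribution is
\begin{equation}\label{eq:w2}
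\tfrac14\oint p^2\,\rmd s .
\end{equation}

\emph{Relaxation of the phase.} In the layer, $\partial_y\theta_0=-(y-1)\partial_sv$ to leading order. The continuity equation becomes $(\tau^2\theta_1')'=(\tau^2)'(y-1)\partial_sv$. With no flux through $y=0$, its solution is
\[
\tau\theta_1'=\Big(1-\tau-\frac{2y}{\sinh2y}\Big)\partial_sv ,
\]
which decays into the bulk. The Lagrangian per unit length increases by $\frac12\int\tau^2\theta_1'^2\,\rmd y$. The three integrals needed are
\[
\int(1-\tau)^2\rmd y=2\ln2-1,\qquad
\int\frac{2y(1-\tau)}{\sinh2y}\rmd y=\frac{\pi^2}{8}-\ln2,\qquad
\int\frac{4y^2\,\rmd y}{\sinh^22y}=\frac{\pi^2}{12}.
\]
The increase is therefore $(M_2+\frac16)(\partial_sv)^2$. Adding it to Eqs.~\eqref{eq:w1} and~\eqref{eq:w2} and restoring $\ell$ gives the wall terms of Eq.~\eqref{eq:dL}.

The coefficient $1/6$ can be checked separately. At a flat wall, $\nabla\cdot(\tau^2\nabla\theta)=0$ has the exact regular solution $\theta=(\cosh ky-k\sinh ky/\tau)\cos ks$. Its far field has zero normal derivative at $y=\mathrm{artanh}\,k=1+k^2/3+\cdots$. The extra displacement $k^2/3$ raises the Lagrangian by $k^2v^2/6$ per unit length, as found above.

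\subsection{Remaining corrections and atom number}

The amplitude equation has been solved at given phase. Any further correction is thus driven by the residual $\mathcal R=\partial_tf^2+\nabla\cdot(f^2\nabla\theta)$, and it changes the stationary action by an amount quadratic in $\mathcal R$.

The only bounded zero modes of a unit vortex are its two translations and its phase~\cite{DFK}. These are carried by $z_j$ and $\theta_g$, whose Euler-Lagrange equations are the solvability conditions. We fix $z_j$ by taking the correction to $\psi$ orthogonal to the translations, with an isotropic weight supported in the core. The three regions then contribute as follows.
\begin{itemize}
\item In the bulk, $\mathcal R=\ell^2(\partial_t+\nabla\theta_0\cdot\nabla)p+\cdots$. Hence $\theta_1=\Ord(\ell^2)$, and the Lagrangian changes by $\Ord(\ell^4)$.
\item In the wall layer, the $\Ord(1)$ part of $\mathcal R$ has just been removed. The remainder is $\Ord(\ell)$ over a width $\ell$. It drives a flux $\Ord(\ell^2)$, which again contributes $\Ord(\ell^4)$.
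\item In a core, $\mathcal R$ has an odd part $\Ord(|\mathbf u_j|/\ell)$ and an even part $\Ord(1)$. These contribute $\Ord(\ell^2|\mathbf u_j|^2)$ and $\Ord(\ell^4)$, respectively. Their cross term vanishes by parity.
\end{itemize}
Only the odd perturbations of a core can displace the zero of $\psi$. They have relative size $\Ord(\ell|\mathbf u_j|)+\Ord(\ell^3)$, so the zero lies within $\Ord(\ell^4)$ of $z_j$.

Finally, $\theta_g$ is cyclic, with momentum $-\int f^2=-S$. It appears in the total derivative $-S\dot\theta_g$ and in the two terms quadratic in $p$. Fixing the atom number therefore makes the sum of these two terms stationary in $\dot\theta_g$. This gives $\dot\theta_g=p_{\rm av}+\Ord(\ell)$, with $p_{\rm av}$ as in Eq.~\eqref{eq:defs}. By stationarity, the $\Ord(\ell)$ part changes the result only by $\Ord(\ell^4)$, so the pressure in both terms becomes $P$.

The remaining term is $\int_{[\epsilon_0]}p$. Using $\int\partial_t\theta_0=\pi\sum_j\kappa_j(\rho_j^2-r_-^2)\dot\phi_j$, and dropping total derivatives and the ground-state energy, we obtain Eqs.~\eqref{eq:L} and~\eqref{eq:dL}.

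\section{Evaluation of the precession rates}\label{app:rates}

\subsection{Annulus}

For rigid rotation we may take $p=\omega\partial_\varphi\theta_0-\frac12|\nabla\theta_0|^2$, since an added constant does not change $P$. Scale $\rho$ to one, so that the $z_j$ are the $N$th roots of unity. By Eq.~\eqref{eq:W}, $W'=1/(z-z_j)+\gamma/z_j+\cdots$ near a vortex, where
\[
\gamma=m+\frac{N-1}{2}+\sum_{k>0}(F_k^++F_{-k}^-).
\]
This is Eq.~\eqref{eq:gamma}. The principal parts follow:
\[
\begin{array}{c|ccccc}
 & W' & F & T & T/z & T/z^2\\ \hline
A_j & 0 & 0 & z_j^2 & z_j & 1\\
B_j & \ 1\ & \ z_j\ & \ 2(\gamma+1)z_j\ & \ 2\gamma+1\ & \ 2\gamma/z_j\
\end{array}
\]
The function $T$ is real on both walls. Equation~\eqref{eq:reflect} therefore applies to it, with the jump $N(2\gamma+1-k)$, and gives Eq.~\eqref{eq:FT}.

The four area integrals are the finite parts
\[
\begin{aligned}
I_1&=\int|\nabla\theta_0|^2=\langle W',W'\rangle,&
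I_2&=\int(\partial_\varphi\theta_0)^2=\tfrac12\langle F,F\rangle+\tfrac12\re\langle T,1\rangle,\\
I_3&=\int\partial_\varphi\theta_0|\nabla\theta_0|^2=\re\langle T/z,W'\rangle,\quad&
I_4&=\int|\nabla\theta_0|^4=\langle T/z^2,T/z^2\rangle .
\end{aligned}
\]
Insert the table into Eq.~\eqref{eq:lemma}, and use
\begin{gather*}
\prod_{l\ne j}|z_{jl}|=N,\qquad \sum_{l\ne j}\frac{z_j}{z_{jl}}=\frac{N-1}{2},\\
\Xi_0[T]=(2\gamma+1)\,\Xi_0[F]+\gamma-m-\frac{N-1}{2}.
\end{gather*}
In $I_1$ and $I_3$, the wall terms with indices $k$ and $-k$ cancel. Restoring $\rho$ gives Eq.~\eqref{eq:I}, and Parseval's identity on the walls gives Eq.~\eqref{eq:dLring}.

\subsection{Disc}

Set $N=1$, $m=r_-=0$ and $r_+=1$, and omit the inner wall. Then $\gamma=xw$. With $\nu=2w-1$, the outer coefficients for $k\ge0$ are
\[
F_k^+=x^k,\qquad F_{-k}^+=1,\qquad T_k^+=(\nu+k)x^k,\qquad T^+_{-k}=\nu+k .
\]
Also $T_1^-=0$. Summing Eq.~\eqref{eq:I} gives $I_1=2\pi h$ and
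\begin{gather*}
I_2=\pi\Big[xh+\frac12-\frac{(1-x)^2}{2x}\ln(1-x)\Big],\qquad I_3=\pi(2\nu h-\gamma),\\
I_4=\frac\pi x\big[8\gamma^2h-\gamma(1+5x)-4x\gamma^2\big].
\end{gather*}

On the wall, $v=1/(\nu-\sqrt{\nu^2-1}\cos\varphi)$. The angular averages of $v$, $v^2$, $v^3$, $v^4$ and $(\partial_sv)^2$ are, in order,
\[
1,\qquad\nu,\qquad\tfrac12(3\nu^2-1),\qquad\tfrac12(5\nu^3-3\nu),\qquad\tfrac12\nu(\nu^2-1).
\]
The mean pressure is $p_{\rm av}=\omega(1-x)-h$, and its $x$ derivative vanishes at $\omega=w$. Equation~\eqref{eq:omega} reads $\omega=w+\pi^{-1}\partial_x\delta L$. Using $\partial_xw=w^2$ and $\partial_xh=-w$, we obtain Eq.~\eqref{eq:disc}.

The logarithm in Eq.~\eqref{eq:disc} can be checked without the action. Outside the core of a centred vortex, $n=1-\ell^2/2r^2$, and a phase perturbation $\chi(r)\rme^{\rmi(\varphi-\omega t)}$ obeys
\[
\ell^2(\omega-r^{-2})^2\chi+r^{-1}(rn\chi')'-n\chi/r^2=0 .
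\]
To order $\ell^2$, the solution describing a displaced vortex carried by the flow is
\[
\chi=\frac1r+\omega r+\ell^2\Big(\frac{\omega^2}{2}r\ln\frac{r}{r_*}-\frac{\omega^3r^3}{8}\Big),
\]
where the core sets $r_*\sim\ell$. The condition $\chi'(1)=0$ gives $\omega=1-\frac12\ell^2\ln(1/\ell)+\cdots$, in agreement with Eq.~\eqref{eq:disc} at $x=0$.

\subsection{Channel}

As the ring radius diverges at fixed $m$, the background flow, the curvature and $p_{\rm av}$ all vanish. Scale $D$ to $\pi$, put the walls at $\mathrm{Im}\,z=0,\pi$, and put the vortex at $\rmi\alpha$. The complex velocity $q=\partial_x\theta_0-\rmi\partial_y\theta_0$ satisfies
\[
q=\frac{\sin\alpha}{\cosh z-\cos\alpha},\qquad
q^2=cq+\Phi'=cq-\partial_\alpha q,\qquad
\Phi=\frac{\sinh z}{\cosh z-\cos\alpha}.
\]
Now $h=\ln(2\sin\alpha/\epsilon_1)$, and $\langle q,q\rangle=2\pi h$, $\langle q,1\rangle=0$.

The function $\Phi$ is odd along each wall and tends to $\pm1$ at the two ends. Near the vortex, $\Phi=1/(z-\rmi\alpha)-\rmi c/2+\cdots$. Stokes' theorem then gives $\langle\Phi',1\rangle=\pi$, $\langle\Phi',q\rangle=-\pi c/2$ and $\langle\Phi',\Phi'\rangle=0$. With $\partial_x$ in place of $\partial_\varphi$, it follows that
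\begin{equation}\label{eq:Ichannel}
I_2=\pi\big(h+\tfrac12\big),\qquad I_3=\pi c\big(2h-\tfrac12\big),\qquad I_4=\pi c^2(2h-1).
\end{equation}

Let $Q_n=\int q^n\,\rmd x$, summed over both walls, and let $u=\pi/2-\alpha$. From $Q_1=4u$ and $Q_{n+1}=cQ_n-\partial_\alpha Q_n/n$ we find
\[
Q_2=4uc+4,\qquad Q_3=2u(1+3c^2)+6c,\qquad Q_4=u(6c+10c^3)+10c^2+\tfrac83 .
\]
Since $q'^2=q^2+2cq^3-q^4$, the Lagrangian is
\[
\begin{split}
L={}&2\pi\alpha U-\pi\ln\sin\alpha+\frac{\ell^2}{2}\Big(U^2I_2-UI_3+\frac{I_4}{4}\Big)\\
&+\ell^3\Big[\frac14\Big(U^2Q_2-UQ_3+\frac{Q_4}{4}\Big)+\frac{Q_2+2cQ_3-Q_4}{6}\Big].
\end{split}
\]
Solving $\partial_\alpha L=0$ about $U=c/2$ gives Eq.~\eqref{eq:channel}.

The bulk term can be compared with three earlier calculations.
\begin{enumerate}
\item The integral $I_3$ agrees with the momentum integral of Ref.~\cite{TB}, once its cutoff is identified with $\epsilon_1$. Our second-order velocity differs from the one in the arXiv version of that work. The density there is computed from the laboratory-frame phase without the term $U\partial_x\theta_0$ in the pressure.
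\item The absence of a second-order term in Eq.~\eqref{eq:wall} agrees with the unchanged speed of a weakly compressible vortex pair~\cite{Leppington,LCH}.
\item The same steps apply to a staggered vortex street of period $2\pi$ and width $B$, for which $c=2U=\tanh(B/2)$ and $\partial_Bh=c/2$. Per period, the momentum is $2\pi B$ and $I_2=\pi(2h+Bc-1)$, while $I_3$ and $I_4$ are twice their values in Eq.~\eqref{eq:Ichannel}. The speed changes by $\ell^2U(1-4U^2)(1-BU)/8$. This vanishes at $B\tanh(B/2)=2$, or $B/2\pi\simeq0.38187$. That is the critical aspect ratio found by Crowdy and Krishnamurthy from the flow equations~\cite{CK}.
\end{enumerate}

\end{document}
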